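\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UVal}{\overline{\mathrm{Val}}}
\newcommand{\LVal}{\underline{\mathrm{Val}}}

\begin{document}
\begin{frontmatter}

\title{Probabilistic Timed Games Are Decidable\\ Exactly for Monotone Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-player games on probabilistic timed automata are decidable when the players compete over the expected time to reach a target. We determine which other reward-based objectives share this property. We consider every objective computed by a deterministic timed automaton with price rates on its states and polynomial prices on its edges, and prove a dichotomy for games that reach their target almost surely. If the objective is monotone in the times at which events occur, then the upper and lower values are those of finite stochastic games of exponential size. Otherwise the values can be approximated, but comparing them with a rational number is undecidable. In particular, games over the expected time between a request and its response are undecidable. So are structurally non-Zeno games in which the price rate changes just once, from 1 to 2.
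\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent
Controller synthesis for a real-time system with random faults can be cast as a game on a probabilistic timed automaton \cite{AD94,KNSS02}. The controller, $\Min$, and the environment, $\Max$, each propose a delay and an action. The earlier proposal is carried out, and its effect is drawn at random. Forejt, Kwiatkowska, Norman and Trivedi \cite{FKNT16} showed that such games need not be determined, but that their upper and lower values can be computed when the objective is the expected time to reach a target.

The time to reach a target is only one measure of performance. A designer may care about the time a request waits for its response, about energy drawn at different rates, or about how far a delivery falls from its due date. The paper \cite{FKNT16} ends by asking which reward-based properties can be treated in the same way. It cannot be all of them, since timed games with arbitrary prices are undecidable \cite{BBR05,BBM06,BJM15}. Those undecidability proofs, however, design the prices to suit the reduction, so they leave the status of a given objective open.

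In this paper we answer the question for each objective in a large class. An objective is decidable if delaying events within the same clock constraints can only hurt the controller, or can only help it. Every other objective in the class is undecidable.

\subsection{Contribution}

\noindent
We describe an objective by a \emph{monitor}, a deterministic timed automaton that reads the events of a play and accumulates a price. Monitors express price rates, deadlines, tardiness, weighted completion times and polynomial functions of bounded clocks. Our main result, Theorem~\ref{thm:main}, is a dichotomy for \emph{stopping} games, those in which the target is reached almost surely whatever the players do.
\begin{itemize}
\item For a monotone monitor, the upper and lower values are rational and computable. If prices are non-negative, the stopping assumption is not needed. The decidability theorem of \cite{FKNT16} is the case of a monitor with one state and rate 1.
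\item For every other monitor, comparing the value with a rational is $\Pi^0_1$-complete. Hardness holds for turn-based games with nine clocks in which $\Max$ never lets time pass. The values can still be computed to any precision.
\end{itemize}
For objectives that do not refer to absolute time, the dichotomy also holds for structurally non-Zeno games, the setting of \cite{FKNT16} (Theorem~\ref{thm:nonzeno}).

Two consequences show how close expected reachability time is to undecidability. First, it suffices to start the stopwatch at a request instead of at time 0. Second, it suffices to raise the price rate once, from 1 to 2. Structurally non-Zeno games with rates 1 and 2 are decidable without probabilities \cite{ABM04,BCFL04}, and they are decidable with probabilities and a single player \cite{JKNT09}.

The decidable half rests on a move-by-move simulation between the timed game and a finite game. The simulation does not depend on the objective and needs no analysis of value functions. The undecidable half uses only one positive and one negative derivative of the objective, possibly at unrelated plays. Random choices combine these two derivatives into linear tests on the clocks. The tests are exact only to first order, and an extra register in the simulated machine absorbs the error.

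\subsection{Related Work}

\noindent
Reachability-time games on timed automata were solved in \cite{AM99,BHPR07,JT07}, and average-time games in \cite{JT08}. The probabilistic case is treated in \cite{KNT10} for reachability time and discounted time, and in \cite{FKNT16}, which is the closest earlier work. For a single player, \cite{JKNT09} allows concave prices. Our finite game is a two-player form of the corner-point abstraction \cite{BBL04}. Its rounding comes from digitisation \cite{HMP92}, and its rule for pre-emption is modelled on the boundary region abstraction of \cite{JT07,FKNT16}.

Our reduction follows the usual plan for priced timed games, in which $\Min$ simulates a counter machine and $\Max$ may challenge a step \cite{BBR05,BBM06,BJM15}. An encoding that shrinks geometrically, so that the whole simulation fits in bounded time, is used in \cite{GOVW} to prove undecidability with two clocks. Random branching is used to check clock values in \cite{BCJ09,BF09}. Approximation by refined regions goes back to \cite{BJM15}; see also \cite{VO26} for time-bounded games. With prices of both signs and no stopping assumption, approximation is impossible \cite{GO24}. We know of no earlier classification of objectives for timed games.

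\subsection{Outline}

\noindent
Section~\ref{sec:arena} recalls the games, and Section~\ref{sec:obj} defines monitors and monotonicity. Section~\ref{sec:corner} introduces the finite game and the simulation. Section~\ref{sec:main} states and proves the dichotomy.

\section{Probabilistic Timed Game Arenas}\label{sec:arena}

\subsection{Syntax and Semantics}

\noindent
We use the model of \cite{FKNT16}, with rational constants and with labels on locations. A \emph{clock constraint} is a conjunction of comparisons of a clock, or a difference of two clocks, with a rational constant. Fix a finite alphabet $\Sigma$ and an end marker $\#\notin\Sigma$.

\begin{definition}[PTGA]
A \emph{probabilistic timed game arena} $\T$ consists of:
\begin{itemize}
\item finite non-empty sets $L$ of locations and $X$ of clocks, and disjoint finite sets of actions for $\Min$ and $\Max$;
\item clock constraints $\mathit{Inv}(\ell)$ and $E(\ell,a)$ for each location $\ell$ and action $a$, where each invariant $\mathit{Inv}(\ell)$ bounds every clock from above;
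\item a rational probability distribution $\delta(\ell,a)$ on $2^X\times L$ for each $\ell$ and $a$;
\item a partial labelling of $L$ by $\Sigma\cup\{\#\}$; the locations labelled $\#$ are the \emph{targets}, and the unlabelled ones are \emph{silent};
\item an initial non-target location and a rational initial clock valuation.
\end{itemize}
\end{definition}

In a configuration $(\ell,\nu)$, the move $(d,a)$ is \emph{available} if $\mathit{Inv}(\ell)$ holds while $d$ time units elapse and $\nu+d$ satisfies $E(\ell,a)$. Each player who has an available move must propose one. The proposal with the smaller delay is executed, and $\Max$ wins ties. A pair $(C,\ell')$ is then drawn from $\delta(\ell,a)$, the clocks in $C$ are reset, and the play continues in $\ell'$. It ends when it enters a target. We assume that successors satisfy their invariants and that some move is available in every reachable non-target configuration. Strategies are deterministic functions of the history, which records all proposals and draws.

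Entering a labelled location produces an \emph{event}, consisting of the label and the absolute time. A play that ends thus produces a \emph{timed word}
\[
(b_1,T_1)\cdots(b_m,T_m),\qquad 0=T_0\le T_1\le\dots\le T_m,
\]
with $b_1,\dots,b_{m-1}\in\Sigma$ and $b_m=\#$. The \emph{opening} of the word is the sequence of letters that occur at time 0.

An \emph{objective} $\Phi$ assigns a real number to each timed word. A play that never ends has payoff $+\infty$. With $\mu$ and $\chi$ ranging over the strategies of $\Min$ and $\Max$, the upper and lower values are
\[
\UVal=\inf_\mu\sup_\chi \mathbb{E}^{\mu,\chi}(\Phi),\qquad
\LVal=\sup_\chi\inf_\mu \mathbb{E}^{\mu,\chi}(\Phi).
\]

\begin{definition}
The \emph{value problem for $\Phi$} asks, given $\T$ and $\theta\in\Q$, whether $\UVal\le\theta$. All our results also hold with $\LVal$ in place of $\UVal$.
\end{definition}

An arena is \emph{stopping} if the play ends with probability 1 under every pair of strategies. It is \emph{turn-based} if in each location only one player has enabled actions. It is \emph{structurally non-Zeno} if every cycle of locations resets some clock and also has a guard that bounds this clock from below by a positive constant.

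\subsection{Finite Games}

\noindent
We rely on the following known facts.

\begin{theorem}[\cite{Sha53,Con92,CFKPS13}]\label{thm:finite}
Consider a finite turn-based stochastic game with rational probabilities and prices. $\Min$ pays the total price until a target is reached, and pays $+\infty$ if none is reached. Suppose that the game is stopping or that all prices are non-negative. Then the game is determined, both players have optimal positional strategies, and the value is rational or $+\infty$. Comparing the value with a rational is in NP $\cap$ co-NP.
\end{theorem}

Recall also that if every strategy in a finite Markov decision process reaches the target almost surely, then the expected number of steps has a computable bound that is independent of the strategy.

\section{Reward-Based Objectives}\label{sec:obj}

\subsection{Monitors}

\begin{definition}[Monitor]
A \emph{monitor} $\A$ is a deterministic and complete timed automaton over $\Sigma\cup\{\#\}$. Its clocks start at 0, and its guards compare single clocks with integers between 0 and some $K$. Each state $q$ has a \emph{rate} $r(q)\in\Q$, and each edge $e$ has a polynomial $P_e$ in the clocks with rational coefficients.

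If the $i$th event of a word is read in state $q$ along edge $e$, its price is
\[
\pi_i=r(q)\,(T_i-T_{i-1})+P_e\big((\min\{y,K\})_y\big),
\]
where $y$ ranges over the values of the monitor's clocks at time $T_i$, before any reset. The objective of $\A$ is $\Phi=\sum_i\pi_i$. The monitor is \emph{non-negative} if all rates are non-negative and each $P_e$ term is non-negative whenever the guard of $e$ holds.
\end{definition}

\begin{example}\label{ex:monitors}
Write $T$ for the time of the event $\#$.
\begin{enumerate}
\item One state with rate 1 gives the reachability time $T$.
\item Add a clock $y$ that is never reset, let $K=d$, and charge $-\min\{y,d\}$ on reading $\#$. This gives the tardiness $\max\{T-d,0\}$. Charging $d-2\min\{y,d\}$ instead gives the deviation $|T-d|$ from the due date $d$.
\item Rate 0 and a price 1 on reading $\#$ when $y>d$ give the probability of missing a deadline.
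\item A rate equal to the total weight of the unfinished jobs gives the weighted sum of completion times.
\item Rate $r_1$ until the first event, at time $T_1$, and rate $r_2$ afterwards give $r_2T-(r_2-r_1)T_1$. For $(r_1,r_2)=(0,1)$ this is the \emph{response time} $T-T_1$.
\end{enumerate}
\end{example}

\subsection{Monotonicity}

\noindent
The \emph{type} of a timed word records its letters and, for each $i$, whether $T_i=T_{i-1}$ and which of the sets $\{0\},(0,1),\{1\},\dots,\{K\},(K,\infty)$ contains each clock of $\A$ at the $i$th event. The type determines the opening and the edges taken by $\A$.

The vectors $T=(T_1,\dots,T_m)$ of a given type form a \emph{piece} $Z$. A piece is defined by equalities and strict inequalities between differences $T_i-T_j$ and integers, where $0\le j<i\le m$. Its closure $\overline Z$ is obtained by making the inequalities non-strict. On $Z$ the objective is a polynomial $\Phi_Z$ with rational coefficients. We use this polynomial, and likewise the polynomials for the $\pi_i$, on all of $\overline Z$.

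The equalities of $Z$ link the indices $0,\dots,m$ into classes. The classes that do not contain 0 are called \emph{blocks}. Their indicator vectors $\mathbf 1_B$ span the directions of the affine hull of $Z$, and $Z$ is open in this hull. A \emph{slope} of $Z$ is the derivative of $\Phi_Z$ in a direction $\mathbf 1_B$ at a point of $Z$. It measures the effect of slightly delaying a group of events that the constraints tie together.

\begin{definition}[Monotone monitor]
A monitor is \emph{monotone} if, for each opening, the slopes of the pieces with that opening are all non-negative or all non-positive.
\end{definition}

The opening appears in the definition because a discontinuous objective may let the events at time 0 select the direction. For continuous objectives, part (c) below shows that the definition has its ordinary meaning. Vectors are compared componentwise, and $\|\cdot\|$ is the maximum norm.

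\begin{lemma}\label{lem:pieces}
Let $\A$ be a monitor.
\begin{enumerate}
\item[(a)] Each $\overline Z$ is closed under componentwise minimum and maximum. There is a computable $\Lambda$, depending only on $\A$, such that $|\pi_i(T)-\pi_i(T')|\le\Lambda\|T-T'\|$ for all pieces $Z$, all $T,T'\in\overline Z$ and all $i$.
\item[(b)] If $Z$ has no negative slope, then $\Phi_Z$ is non-decreasing on $\overline Z$. If it has no positive slope, then $\Phi_Z$ is non-increasing on $\overline Z$.
\item[(c)] Suppose that $\Phi$ is continuous in $T$ for each sequence of letters. Then $\A$ is monotone if and only if $\Phi$ is non-decreasing in $T$ for all sequences of letters, or non-increasing for all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each constraint $T_i-T_j\le k$ is preserved by minimum and maximum. The finitely many polynomials $P_e$ are Lipschitz on the box of capped clock values.

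(b) If $T\le T'$ lie in $\overline Z$, then $T'-T$ is a non-negative combination of the vectors $\mathbf 1_B$. Integrate the derivative along the segment from $T$ to $T'$.

(c) The implication from right to left is immediate. For the converse, suppose that $\Phi(T)<\Phi(T')$ for some $T\le T'$. By continuity we may add a small constant to all their timestamps, so that the opening is empty along the whole segment. The segment meets finitely many pieces, each in an interval. Hence $\Phi$ has a positive derivative along it inside one of them, and that piece has a positive slope. In the same way, a decrease of $\Phi$ gives a negative slope with empty opening. A monotone monitor cannot have both.
\end{proof}

In Example~\ref{ex:monitors}, reachability time, tardiness, deadlines and weighted completion times are monotone. The deviation $|T-d|$ with $d>0$ is not. The objective with two rates is monotone exactly when $r_1\ge r_2\ge0$ or $r_1\le r_2\le0$.

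\begin{proposition}
Monotonicity is decidable for monitors in which every $P_e$ is affine.
\end{proposition}
\begin{proof}
Add a clock that is reset on every edge, so that each path of the region graph of $\A$ \cite{AD94} determines a piece. A set of indices is a union of blocks if and only if it omits 0 and contains both indices, or neither, of each equality. Such a set can be guessed along a path by keeping one bit per clock, which says whether the event that last reset the clock is in the set. The derivative of $\pi_i$ along the set depends only on the edge, the region and the bits.

A positive or negative slope therefore exists if and only if a finite weighted graph has a complete path of positive or negative weight. We ask this from each state reachable at time 0, requiring the next delay to be positive.
\end{proof}

\section{The Corner Game}\label{sec:corner}

\subsection{Definition}

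\noindent
Fix an arena $\T$ and a monitor $\A$. Let $N$ be a positive integer such that the constants and initial clock values of $\T$ lie in the grid $G=\frac1N\mathbb Z$.

At any stage of a play, the \emph{anchors} are time 0, the current time, the time of the last event, and the last reset time of each clock of $\T$ and $\A$. A clock with initial value $c$ counts as reset at time $-c$. Let $F$ be the set of anchors translated by all elements of $G$. From the current time onwards, $F$ cuts the time axis into points and open intervals, which we call \emph{slots}. The available actions, and the guards of $\A$ that hold, are the same throughout a slot.

A \emph{rounding} is a non-decreasing map $s\mapsto\hat s$ from $F$ to $G$ that fixes 0 and commutes with translation by $G$. It sends each point to a neighbouring grid point, so $|s-\hat s|\le1/N$. A point slot $\{s\}$ has one \emph{virtual time}, $\hat s$. An interval slot $(s,s')$ has the virtual times $\hat s$ and $\hat s'$, which may coincide.

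When a move is executed at time $t$ and is given a virtual time $v$ of its slot, we extend the rounding by $\hat t=v$ and then restrict it to the new set $F$. The result is again a rounding. An anchor keeps its rounded value for as long as it is an anchor. Initially $F=G$ and the rounding is the identity.

The \emph{shape} of a stage consists of:
\begin{itemize}
\item the location of $\T$ and the state of $\A$;
\item the order, with ties, of the anchors modulo $G$, and the direction in which each is rounded;
\item the grid point or grid interval containing each clock value, where all values above $K$ are identified for the clocks of $\A$.
\end{itemize}
This is a clock region together with one of its corners. There are exponentially many shapes. A shape determines the sequence of slots and the actions available in them. Together with a slot, a virtual time and a draw, it determines the virtual delay, the edge of $\A$ taken (if any), the virtual clock values capped at $K$, and the next shape.

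In the definition of $\UVal$, $\Max$ chooses his strategy knowing that of $\Min$, so in effect $\Min$ announces each proposal first. For $\LVal$ the roles are exchanged. We call the player who announces first the \emph{leader} and the other the \emph{follower}.

\begin{definition}[Corner game]
The \emph{corner game} with a given leader is the finite turn-based stochastic game on shapes whose steps are as follows.
\begin{enumerate}
\item The leader, if she has an available move, announces a slot, an action of hers available in it, and a virtual time of that slot.
\item The follower either \emph{yields} or \emph{pre-empts}.

He may yield, so that the announced move is executed, if he has no available move, or has one in a later slot, or has one in the same slot and either the slot is an interval or he is $\Min$.

He may pre-empt with an available action of his own in any of these ways:
\begin{itemize}
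\item in an earlier slot (in any slot, if nothing was announced), with any virtual time of that slot;
\item in the same interval slot, with a virtual time that does not exceed the announced one;
\item in the same point slot, if he is $\Max$.
\end{itemize}
\item A pair is drawn from $\delta$. The price of the step is the current rate of $\A$ times the virtual delay. If an event occurs and $\A$ takes edge $e$, we add $P_e$ evaluated at the capped virtual clock values.
\end{enumerate}
\end{definition}

\subsection{Simulation}

\noindent
A play of $\T$ and a play of the corner game are \emph{coupled} if they execute the same actions in the same slots with the same draws. A pair of strategies in $\T$ and a pair in the corner game are coupled if they produce coupled plays for every sequence of draws. Corresponding sets of plays then have the same probability.

Every pair of strategies in either game is coupled to some pair in the other. In one direction, give each slot its smallest virtual time. In the other, choose any real times in the chosen slots that let the intended proposal win.

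\begin{lemma}\label{lem:price}
Consider coupled plays that end. Let $T\in Z$ be the vector of event times and $\hat T$ the vector of their virtual times. Then $\hat T\in\overline Z$ and $\|T-\hat T\|\le1/N$, and the price of the play in the corner game is $\Phi_Z(\hat T)$.
\end{lemma}
\begin{proof}
Each constraint of $Z$ compares $T_i-T_j$ with an integer, where $T_j$ is an anchor when the $i$th event occurs. The rounding at that moment is non-decreasing and commutes with integer translations. So $\hat T_i-\hat T_j$ satisfies the non-strict form of the constraint. Both plays use the same edges of $\A$, which gives the price.
\end{proof}

Let $t_n$ and $\hat t_n$ be the real and virtual times of the $n$th step, and let $\eps>0$. A coupling is \emph{early} if always $t_n<\hat t_n+\eps$, and \emph{late} if always $t_n>\hat t_n-\eps$. The next lemma says that either player can enforce either direction. The error does not grow with $n$.

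\begin{lemma}\label{lem:sim}
Fix a leader, $\eps>0$ and a direction, early or late.
\begin{enumerate}
\item[(a)] For each leader strategy $\hat\sigma$ in the corner game, there is a leader strategy $\sigma$ in $\T$ with the following property. For each follower strategy $\tau$ in $\T$ there is $\hat\tau$ such that $(\sigma,\tau)$ and $(\hat\sigma,\hat\tau)$ are coupled in the given direction.
\item[(b)] For each leader strategy $\sigma$ in $\T$, there is a leader strategy $\hat\sigma$ in the corner game with the following property. For each follower strategy $\hat\tau$ in the corner game there is $\tau$ such that $(\sigma,\tau)$ and $(\hat\sigma,\hat\tau)$ are coupled in the given direction.
\end{enumerate}
The direction may also be chosen as a function of the opening of the play.
\end{lemma}
\begin{proof}
Call a real time $t$ and a virtual time $v$ \emph{compatible} if $t<v+\eps$ (for the early direction) or $t>v-\eps$ (for the late direction). We translate moves one at a time and maintain that each $s\in F$ is compatible with $\hat s$. This holds initially. It is preserved whenever the executed move has compatible real and virtual times, and for a point slot that is automatic.

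For an interval slot $(s,s')$, define its \emph{default} virtual time to be $\hat s'$ in the early direction and $\hat s$ in the late direction. The invariant gives two facts.
\begin{enumerate}
\item[(i)] Every real time in the slot is compatible with the default.
\item[(ii)] Both virtual times are compatible with all real times close enough to $s$ (early), or close enough to $s'$ (late).
\end{enumerate}

(a) The leader turns each announcement of $\hat\sigma$, with virtual time $v$, into a proposal at a compatible time $t$, using (ii). If this proposal is executed, the follower was entitled to yield, and we record that he did. Otherwise we record a pre-emption. In a different slot we give it the default virtual time, using (i). In the same interval slot it occurs at some time $t'\le t$. In the early direction we give it the virtual time $v$, which is compatible because $t'\le t<v+\eps$. In the late direction we give it the default $\hat s\le v$. Each of these pre-emptions is legal in the corner game. This defines $\sigma$. Given $\sigma$ and $\tau$, the draws determine the real history, so the recorded replies form a strategy $\hat\tau$.

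(b) Each proposal of $\sigma$, at time $t$, is announced with the default virtual time of its slot. We realise each reply in the corner game by a real proposal as follows.

If the follower yields, he makes a losing proposal, or none if he has no move. The conditions for yielding ensure that this is possible. If he pre-empts in a different slot, he chooses a compatible time by (ii). If he pre-empts in the same point slot, he is $\Max$ and wins the tie. Suppose finally that he pre-empts in the same interval slot. In the early direction he chooses a time before $t$ and close to $s$, using (ii). In the late direction the announced virtual time is $\hat s$, so his own is also $\hat s$, and any earlier time in the slot will do by (i).

Once these choices are fixed, the history of the corner game determines the real history. This defines $\hat\sigma$, and each $\hat\tau$ then defines a strategy $\tau$.

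For the last claim, note that $F=G$ while the time is 0, so the invariant holds for both directions. We may therefore choose the direction afresh at each such step, from the events so far. The choice that counts is the one made at the first step with a positive delay, and at that step the opening is complete.
\end{proof}

\begin{example}
The corner game is not exact for response time. Let $\Min$ reset a clock at a time $t\in[0,1]$ of her choice. Let $\Max$ then choose between a request at time $2$ answered at time $2+t$, and a request at time $2+t$ answered at time $3$. The value is $\min_t\max\{t,1-t\}=1/2$. The corner game with $N=1$ has value 1.
\end{example}

\section{The Dichotomy}\label{sec:main}

\noindent
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be a monitor with objective $\Phi$.
\begin{enumerate}
\item If $\A$ is monotone, then in every stopping PTGA, $\UVal$ and $\LVal$ are the values of the corner games with leader $\Min$ and $\Max$ respectively. The value problem for $\Phi$ on stopping PTGAs is in NEXPTIME $\cap$ co-NEXPTIME. If $\A$ is also non-negative, both statements hold for all PTGAs.
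\item If $\A$ is not monotone, then the value problem for $\Phi$ on stopping PTGAs is $\Pi^0_1$-complete, although both values can be computed to any precision. Hardness holds for turn-based arenas with nine clocks and non-strict, diagonal-free constraints, in which every move of $\Max$ has delay 0.
\end{enumerate}
\end{theorem}

Section~\ref{sec:pos} proves the first part and the upper bounds in the second. Section~\ref{sec:neg} proves hardness, and Section~\ref{sec:nonzeno} adapts it to structurally non-Zeno arenas.

\subsection{Computing and Approximating the Values}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If the slopes for an opening are non-negative, say that the early direction \emph{favours} $\Min$ and the late direction favours $\Max$. Otherwise the slopes are non-positive, and we say the opposite. Lemma~\ref{lem:sim} lets us use the direction that favours a given player, whichever opening occurs.

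Take coupled plays that end after $m$ events, with $T\in Z$ and $\hat T$ as in Lemma~\ref{lem:price}. Put $T^\circ=\max(T,\hat T)$ if the coupling is early and $T^\circ=\min(T,\hat T)$ if it is late. Then $T^\circ\in\overline Z$ and $\|T^\circ-\hat T\|\le\eps$. Moreover $T\le T^\circ$ in the first case and $T\ge T^\circ$ in the second. By Lemma~\ref{lem:pieces},
\begin{align}
\Phi_Z(T)&\le\Phi_Z(T^\circ)\le\Phi_Z(\hat T)+\Lambda\eps m &&\text{if the direction favours $\Min$,}\label{eq:min}\\
\Phi_Z(T)&\ge\Phi_Z(T^\circ)\ge\Phi_Z(\hat T)-\Lambda\eps m &&\text{if the direction favours $\Max$.}\label{eq:max}
\end{align}

Suppose that $\T$ is stopping. Then so are its corner games, and some constant $R$ bounds the expected number of steps under all strategies. Let $V$ be the value of the corner game with leader $\Min$. Lemma~\ref{lem:sim}(a) and \eqref{eq:min} give $\UVal\le V+\Lambda\eps R$. Lemma~\ref{lem:sim}(b) and \eqref{eq:max} give $\UVal\ge V-\Lambda\eps R$. As $\eps$ is arbitrary, $\UVal=V$. For $\LVal$ the leader is $\Max$, and we use part (a) with \eqref{eq:max} and part (b) with \eqref{eq:min}.

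Now let $\A$ be non-negative and $\T$ arbitrary. Of two coupled plays, either both end or neither does. If the corner game has finite value, an optimal positional strategy of $\Min$ ends it almost surely against every opponent. The expected number of steps under this strategy is therefore bounded, and the arguments using \eqref{eq:min} still apply to it.

To replace \eqref{eq:max}, choose an integer $D$ such that every $\pi_i(\hat T)$ is a multiple of $1/D$. This $D$ depends only on $\A$ and $N$. Each $\pi_i(\hat T)$ is 0 or at least $1/D$, so
\[
\pi_i(T^\circ)\ge\max\{0,\pi_i(\hat T)-\Lambda\eps\}\ge(1-\Lambda\eps D)\,\pi_i(\hat T).
\]
Thus $\Phi_Z(T)\ge(1-\Lambda\eps D)\Phi_Z(\hat T)$ when the direction favours $\Max$. Letting $\eps$ tend to 0 gives the required lower bounds, also when the corner game has infinite value.

The corner game can be built in exponential time, so Theorem~\ref{thm:finite} gives the complexity bound.
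\end{proof}

\begin{remark}
For stopping arenas, add to the corner game an edge of price $-\theta$ from the targets back to the start. Under positional strategies, the mean payoff then has the sign of the expected total price minus $\theta$. The recent preprint \cite{OAI26} finds the vertices of non-negative value in a turn-based stochastic mean-payoff game of size $n$ in time $2^{O(\log^2 n)}$. With that algorithm, our bound becomes deterministic exponential time.
\end{remark}

\begin{proposition}\label{prop:approx}
For every monitor, the upper and lower values of a stopping PTGA can be computed to any precision. In particular, the value problem is in $\Pi^0_1$.
\end{proposition}
\begin{proof}
From one corner game we can check that $\T$ is stopping and compute a bound $R$ on its expected number of steps. Every pair of strategies in any corner game is coupled to a pair in $\T$, so the same $R$ serves for every admissible $N$. By Lemmas~\ref{lem:pieces}(a) and~\ref{lem:price}, the prices of coupled plays with $m$ events differ by at most $\Lambda m/N$. Lemma~\ref{lem:sim} now shows that each value of $\T$ is within $\Lambda R/N$ of the value of the corresponding corner game.
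\end{proof}

\subsection{Undecidability for Non-Monotone Objectives}\label{sec:neg}

\noindent
The reduction needs only local information about the objective, and it applies beyond monitors.

\begin{definition}[Lever]
Let $\omega$ be a timed word with rational timestamps, and let $B$ be a set of its events that occur at positive times. Write $\omega[\xi]$ for the result of adding $\xi$ to the times of the events in $B$. The pair $(\omega,B)$ is a \emph{lever} of $\Phi$ with \emph{slope} $\alpha$ if $\omega[\xi]$ is a timed word for all small $|\xi|$ and
\[
\Phi(\omega[\xi])=A+\alpha\xi+O(\xi^2)\qquad\text{with }A,\alpha\in\Q.
\]
\end{definition}

Rational points are dense in each piece, and slopes vary continuously on it. So a monitor that is not monotone has two levers with the same opening and slopes of opposite signs. The following proposition therefore completes the proof of Theorem~\ref{thm:main}.

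\begin{proposition}\label{prop:hard}
If an objective $\Phi$ has two levers with the same opening and slopes of opposite signs, then its value problem is $\Pi^0_1$-hard on the arenas described in Theorem~\ref{thm:main}(2).
\end{proposition}

\begin{proof}
Let the levers $(\omega_1,B_1)$ and $(\omega_2,B_2)$ satisfy
\[
\Phi(\omega_1[\xi])=A_1-\alpha\xi+O(\xi^2),\qquad \Phi(\omega_2[\xi])=A_2+\beta\xi+O(\xi^2),
\]
with $\alpha,\beta>0$. Put
\[
\theta=\frac{A_1+A_2}{2},\qquad \kappa=\frac{\min\{\alpha,\beta\}}{12},\qquad \rho=\frac1{100},\qquad \gamma=\frac{\rho^2}{20}.
\]
Fix $M$ and a rational $h>0$ such that both expansions hold for $|\xi|\le h$ with error at most $M\xi^2$, all events after the opening occur later than $2h$, and $Mh\le\kappa\gamma$.

Our arena produces the common opening at time 0, runs silently for at most $h$ time units, and then produces the rest of one of the two words. It has a clock $g$ that is never reset. For a clock $x$ last reset at time $t_x\in[0,h]$, write $z_x=1-t_x/h$. In particular $z_g=1$.

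\paragraph{Readers}
The \emph{reader} $\mathsf R_j(x)$ is a chain of locations that produces the events of $\omega_j$ after the opening. An event outside $B_j$ with timestamp $T_i$ is produced when $g=T_i$. An event in $B_j$ is produced when $x=T_i-h$, that is, at time $T_i-hz_x$. Invariants force all these moves, which we assign to $\Min$. The resulting word is $\omega_j[-hz_x]$. Up to an error of at most $Mh^2z_x^2$, its payoff is $A_1+\alpha hz_x$ for $j=1$ and $A_2-\beta hz_x$ for $j=2$. The reader $\mathsf R_j$ times every event by $g$ and has payoff exactly $A_j$.

\paragraph{Tests}
Let $\varphi=\sum_x\lambda_xz_x$ be a rational linear form with $\sum_x|\lambda_x|\le6$. The \emph{test of $\varphi$} is a random choice among readers. It enters $\mathsf R_1(x)$ with probability $\kappa\lambda_x/\alpha$ if $\lambda_x>0$, and $\mathsf R_2(x)$ with probability $\kappa|\lambda_x|/\beta$ if $\lambda_x<0$. These probabilities sum to at most $1/2$. The rest goes to $\mathsf R_1$ and $\mathsf R_2$, in such a way that each lever is used with total probability $1/2$. The expected payoff of the test is
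\begin{equation}\label{eq:test}
\theta+\kappa h(\varphi+\eta),\qquad\text{where }|\eta|\le\gamma\max\{z_x^2:\lambda_x\ne0\}.
\end{equation}
We call $\varphi+\eta$ the \emph{gain} of the test. The test of the zero form has gain 0.

\paragraph{The arena}
We reduce from the non-halting problem for deterministic two-counter machines started with both counters at zero \cite{Min67}. For each non-halting control state and each outcome of the two zero tests, the machine has one rule. The rule gives the next state and changes $\Delta_1,\Delta_2\in\{-1,0,1\}$ to the counters, and it never decrements a counter that tested zero. The initial state is not halting.

Besides $g$, the arena has two \emph{banks} of four clocks. The clocks of a bank are reset one after another, so their $z$-values satisfy $z_1\ge z_2\ge z_3\ge z_4\ge0$. The bank stores four \emph{registers}
\[
w_1=z_1-z_2,\qquad w_2=z_2-z_3,\qquad s=z_3-z_4,\qquad u=z_4 .
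\]
After $n$ steps of the machine, with counter values $c_1$ and $c_2$, their intended values are
\begin{equation}\label{eq:code}
u=\tfrac14\rho^n,\qquad w_i=\tfrac14\rho^n2^{-c_i},\qquad s=\tfrac14\rho^{2n}.
\end{equation}
The register $s$ provides the slack that absorbs the error $\eta$. Forced moves reset the first bank at times $0,h/4,h/2,3h/4$, which gives \eqref{eq:code} for $n=0$.

The play then proceeds in rounds $n=0,1,\dots$. The location records the control state of the machine and which bank is current.
\begin{enumerate}
\item $\Min$ selects a rule for the current control state, and thereby claims an outcome for each zero test. She then resets the four clocks of the other bank in order, at times of her choice, subject to the invariant $g\le h$. This stores new registers $w_1',w_2',s',u'$.
\item With no delay, which is enforced by the clock just reset, $\Max$ either passes or enters the test of $f-\rho^2s$ for a \emph{discrepancy} $f$ of his choice. The discrepancies are
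\[
\pm(u'-\rho u),\qquad \pm(w_i'-2^{-\Delta_i}\rho w_i),\qquad \pm(s'-\rho^2s),
\]
together with $u-w_i$ if $\Min$ claimed $c_i=0$, and $2w_i-u$ if she claimed $c_i>0$.
\item If $\Max$ passes and the new control state is halting, the play enters the test of $z_g$, whose gain is at least $1-\gamma$. If he passes and it is not halting, a fair coin is tossed. The play either enters the test of the zero form, or starts the next round with the banks exchanged.
\end{enumerate}
Written in the variables $z_x$, each of these forms has coefficients of total absolute value at most 6. The arena is stopping because of the coin, and it has the other required properties by construction. In step 2, the largest $z$-value in the two banks is $\bar z=u+w_1+w_2+s$.

\paragraph{If the machine does not halt}
$\Min$ selects the correct rules and maintains \eqref{eq:code}. She can do so because $u'+w_1'+w_2'+s'\le4\rho u\le u$. Every discrepancy is then at most 0, and $\bar z\le\rho^n$ in round $n$. By \eqref{eq:test}, each test available to $\Max$ has gain at most
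\[
-\tfrac14\rho^{2n+2}+\gamma\rho^{2n}<0 .
\]
The halting state is never reached, so $\LVal\le\UVal\le\theta$.

\paragraph{If the machine halts}
Suppose that it halts after $H$ steps. $\Max$ enters a test as soon as one has gain at least $\gamma\rho^{2H}$, and otherwise passes. We show that as long as he passes, $\Min$ follows the true computation.

Write the registers at the start of round $n$ as
\[
u=\tfrac14\rho^nU_n,\qquad w_i=\tfrac14\rho^n2^{-c_i}W_{i,n},\qquad s=\tfrac14\rho^{2n}S_n,
\]
where $c_1,c_2$ are the true counter values after $n$ steps. Put $\zeta_n=\sum_{k=1}^n(4\rho)^k\le1/24$. We prove by induction that the recorded control state is the true one and that
\begin{equation}\label{eq:ind}
|U_n-1|\le\zeta_n,\qquad |W_{i,n}-1|\le\zeta_n,\qquad S_n+1\le2^{n+1}.
\end{equation}
This holds for $n=0$. Assume it for some $n<H$. Then
\[
\bar z\le\tfrac14\rho^n\big(3\cdot\tfrac{25}{24}+2\big)\le2\rho^n .
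\]
If $\Max$ passes, then by \eqref{eq:test} every discrepancy $f$ satisfies
\begin{equation}\label{eq:disc}
f\le\rho^2s+4\gamma\rho^{2n}+\gamma\rho^{2H}\le\tfrac14\rho^{2n+2}(S_n+1)\le\tfrac14\rho^{n+1}(2\rho)^{n+1}.
\end{equation}

A false claim that $c_i=0$ would give $u-w_i\ge\frac14\rho^n(\frac{23}{24}-\frac{25}{48})$. A false claim that $c_i>0$ would give $2w_i-u\ge\frac14\rho^n(\frac{46}{24}-\frac{25}{24})$. Both contradict \eqref{eq:disc}, so $\Min$ selected the correct rule.

The new counter values $c_i'=c_i+\Delta_i$ are at most $n+1$. Applying \eqref{eq:disc} to the remaining discrepancies gives
\begin{align*}
|U_{n+1}-U_n|&\le(2\rho)^{n+1},\\
|W_{i,n+1}-W_{i,n}|&\le2^{c_i'}(2\rho)^{n+1}\le(4\rho)^{n+1},\\
S_{n+1}-S_n&\le S_n+1 .
\end{align*}
This proves \eqref{eq:ind} for $n+1$.

With probability at least $2^{-H}$, no coin ends the simulation early. In that case, within $H$ rounds, either $\Max$ enters a test with gain at least $\gamma\rho^{2H}$ or the halting state is reached. In all other cases the gain is 0. Hence
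\[
\UVal\ge\LVal\ge\theta+2^{-H}\kappa h\gamma\rho^{2H}>\theta .
\]
So each of the two values is at most $\theta$ if and only if the machine does not halt.
\end{proof}

\begin{corollary}
Let $T$ be the time to reach the target and let $d>0$ be rational. The value problem on stopping PTGAs is undecidable for $|T-d|$ and for $(T-d)^2$.
\end{corollary}
\begin{proof}
The one-event words $(\#,d/2)$ and $(\#,2d)$ give levers with slopes of opposite signs.
\end{proof}

\subsection{Structurally Non-Zeno Arenas}\label{sec:nonzeno}

\noindent
The arena above can take arbitrarily many steps before time $h$. It ends almost surely, but it is not structurally non-Zeno. We now remove this feature for objectives that do not refer to absolute time.

Call $\Phi$ \emph{shift-invariant} if there is $r\in\Q$ such that delaying all events of a word by $t$ always adds $rt$ to $\Phi$. Every monitor without clocks is shift-invariant, with $r$ its initial rate.

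\begin{theorem}\label{thm:nonzeno}
For a shift-invariant monitor, the value problem on stopping, structurally non-Zeno PTGAs is decidable if and only if the monitor is monotone. For monitors without clocks, this remains true when the arenas have integer constants.
\end{theorem}
\begin{proof}
Decidability follows from Theorem~\ref{thm:main}. If the monitor is not monotone, shift its two levers so that their openings are empty. We modify the arena of Proposition~\ref{prop:hard} so that round $n$ takes place in the \emph{lap} $[nh,(n+1)h]$.

When the coin starts a new round, the play first waits until $g=h$ and resets $g$. It then resets the four clocks of the bank just written, in order, each at the moment it reaches $h$. These moves are forced. Measured from the start of the lap, the reset times of this bank and the current time are exactly as in the original arena. The other bank is overwritten before it is used. So the players have the same choices as before, and a reader entered in round $n$ produces the same word delayed by $nh$. Every cycle passes through the edge that tests $g=h$ and resets $g$, so the arena is structurally non-Zeno.

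We make one more change. In the tests chosen by $\Max$, and in the test of $z_g$, we increase all constants of the readers by $h$. The payoff of a play is then its original payoff plus $rhJ$. Here $J=n$ if the coin ends the simulation in round $n$, and $J=n+1$ if any other test is entered in round $n$.

Consider the process that equals $n+1$ during round $n$ and equals $J$ once the simulation has ended. It is a martingale under all strategies, because $n+1=\frac12n+\frac12(n+2)$. Its increments are bounded, and the number of rounds has a geometric tail. Hence $\mathbb E(J)=1$. Both values are shifted by exactly $rh$, and we use the threshold $\theta+rh$.

If the monitor has no clocks, $\Phi$ is affine in the timestamps for each sequence of letters. Non-monotonicity gives one positive and one negative coefficient. We may then use levers that move a single event, with $T_i=12i$, $h=4$ and $M=0$. All constants of the arena are then integers.
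\end{proof}

\begin{corollary}\label{cor:rates}
Fix $r_1,r_2\in\Q$. Consider stopping, structurally non-Zeno PTGAs with integer constants, in which time is charged at rate $r_1$ until a marked location is entered and at rate $r_2$ from then until the target. The value problem is decidable if and only if $r_1\ge r_2\ge0$ or $r_1\le r_2\le0$. In particular, it is undecidable for expected response time and for the rates $(1,2)$.
\end{corollary}

\section{Conclusions}

\noindent
We have classified the objectives computed by monitors. On stopping probabilistic timed games, the monotone ones reduce exactly to finite games, and all the others are undecidable but approximable. The decidability of expected reachability time is thus a consequence of its monotonicity, and no non-monotone extension within this class is decidable.

Lemma~\ref{lem:sim} applies equally to plays that never end. For example, coupled plays have the same average time per step, $\limsup_n t_n/n$. Expected average-time games therefore reduce to finite stochastic mean-payoff games, which are solvable by \cite{LL69}. This extends the decidability result of \cite{JT08} to probabilistic arenas.

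Some cases remain open. We have not tried to minimise the number of clocks. For objectives that refer to absolute time, such as $|T-d|$, our hardness proof does not apply to structurally non-Zeno arenas, and the boundary there may be different. Finally, our algorithms do not cover games that are not stopping and have negative prices.

\end{document}
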